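\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Prop}[subsection]{Proposition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\grk}{\mathfrak{k}}
\newcommand{\grt}{\mathfrak{t}}
\newcommand{\grm}{\mathfrak{m}}
\newcommand{\grn}{\mathfrak{n}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\red}{/\!\!/}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Abelianization in each Dolbeault degree]
{Abelianization of Symplectic Reduction\\ in Each Dolbeault Degree}
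\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group $K$ act on a compact K\"ahler manifold $M$
with a momentum map, and let $E$ be an equivariant holomorphic vector bundle.
We show that each cohomology group of the sheaf induced by $E$ on the reduction
$M\red K$ is the Weyl anti-invariant part of a hypercohomology group of an
explicit complex on the reduction by a maximal torus. The bundle is arbitrary,
and both reductions may be singular.

We deduce Morse-type inequalities between the two reductions, whose alternating
sum is Martin's abelianization formula. We also transfer vanishing theorems and
Cohen--Macaulay criteria from tori to reductive groups.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that a compact connected Lie group $K$ acts holomorphically on a compact
K\"ahler manifold $(M,\omega)$, preserving $\omega$, with an equivariant momentum
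map $\mu$. A $K$-equivariant holomorphic vector bundle $E$ induces a coherent
sheaf $E_K$ on the reduced space $M\red K=\mu^{-1}(0)/K$. We are interested in the
individual groups $H^q(M\red K,E_K)$, as opposed to their Euler characteristic.

When $K$ is a circle, Braverman \cite{Br} related these groups to the cohomology
of $M$ and to the fixed points by Morse-type inequalities, valid for every $E$.
His result extends the inequalities of Witten \cite{Wi} and Wu--Zhang \cite{WZ}.
For general $K$, the theorems of Tian--Zhang \cite{TZ}, Zhang \cite{Zh} and
Teleman \cite{Te} compare $H^q(M\red K,E_K)$ with $H^q(M,\calO(E))^K$ under a
positivity condition on $E$ or on its weights. Without such a condition there are
correction terms, and these again involve non-abelian reductions; see
\cite{Te,HL}.

At the level of the index one can avoid non-abelian reductions altogether. Let
$T\subset K$ be a maximal torus and $W$ the Weyl group. For regular reductions,
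Martin's formula \cite{Mar} gives
\begin{equation}\label{E:martin}
 \chi(M\red K,E_K)=\frac1{|W|}\,
 \chi\Big(M\red T,\ E_T\otimes\prod_{\alpha}(1-L_\alpha)\Big),
\end{equation}
where $L_\alpha$ is the line bundle attached to the root $\alpha$. Martin's
argument uses a submanifold of $M\red T$ which fibers over $M\red K$. This
submanifold is in general not complex, so the argument gives no information about
a single Dolbeault group.

We prove that abelianization nevertheless holds in every degree. The sheaves
which occur in the expansion of the product in \eqref{E:martin} form a complex
$E_T^\bullet$ on $M\red T$. Its differential is a first order holomorphic
differential operator, which comes from the infinitesimal action of $K$. With
$r=\dim_\RR K/T$, our main result is an isomorphism
$$
 H^q(M\red K,E_K)\ \cong\ \HH^{q+r}(M\red T,E_T^\bullet)^{\sgn}.
$$
It is induced by averaging over $K$, and it respects the Morse stratifications of
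the two momentum maps. One consequence is a system of Morse-type inequalities
which refines \eqref{E:martin}. Another is a lower bound for the depth of a
module of invariants in terms of torus invariants, valid for every finitely
generated graded equivariant module.

The proof rests on a statement about one point at a time. If $x\in M$ is
unstable, then the maximal tori of $K$ for which $x$ is unstable form a
rationally acyclic space. Verdier duality turns this into a comparison theorem
for an arbitrary sheaf on $M$, which we apply to $\calO(E)$.

The closest earlier work is that of Ellingsrud--Str{\o}mme \cite{ES}, Brion
\cite{Bri}, Martin \cite{Mar} and Maddock \cite{Mad} on Chow groups and
ordinary cohomology, and that of Harada--Landweber \cite{HaLa} on $K$-theory. The
idea of comparing the instability strata for a group and for its torus belongs to
that line of work. Integration over $K/T$ by means of relative Lie algebra
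cohomology is familiar from Zuckerman functors; see \cite{DV}. For free modules,
the reduction of Cohen--Macaulay questions to torus weights is due to
Van den Bergh \cite{V1,V2}.

The result has two limitations. It computes the groups by a complex and not by a
closed numerical formula, and the inequalities can be strict
(Section~\ref{SS:example}). It also uses the complex structure throughout, so it
adds nothing to \eqref{E:martin} for symplectic manifolds which are not K\"ahler.

\section{Main results}

We first fix notation and state Theorem~\ref{T:main}. Its consequences are
derived in the remainder of this section, and its proof occupies
Section~\ref{S:proof}.

\subsection{The Weyl group}
Let $G$ and $H$ be the complexifications of $K$ and $T$. Let $N$ be the
normalizer of $T$ in $K$, so that $W=N/T$. For a representation $A$ of $W$, we
write $A^{\sgn}$ for the subspace on which $W$ acts by the sign character. Put
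$$
 r=\dim_\RR K/T,\qquad \Lambda^j=\Lambda^j(\grk/\grt)^*\otimes\CC .
$$
The number $r$ is the number of roots, so it is even. Each $\Lambda^j$ is a
representation of $N$, and $\Lambda^r$ is the sign character.

The group $W$ acts freely on $K/T$ from the right and changes the orientation by
$\sgn$. The cohomology $H^*(K/T;\CC)$ is the regular representation of $W$. Its
invariant part is $H^0$ and its anti-invariant part is $H^r$.

\subsection{Semistable points and reductions}\label{SS:red}
Choose an invariant inner product on $\grk$ and regard $\mu$ as a map to $\grk$.
Its projection $\mu_T$ to $\grt$ is a momentum map for $T$. Since $M$ is compact,
the actions of $K$ on $M$ and on $E$ extend to holomorphic actions of $G$. For
$c\ge0$ set
$$
 M^c=\Big\{x:\inf_{g\in G}|\mu(gx)|\le c\Big\},\qquad
 U^c=\Big\{x:\inf_{h\in H}|\mu_T(hx)|\le c\Big\}.
$$
These sets are open and $M^c\subset U^c$; see Section~\ref{SS:strata}. The set
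$M^c$ is $G$-invariant, and $U^c$ is invariant under $H$ and $N$. For large $c$
both are equal to $M$. The sets $M^0$ and $U^0$ consist of the semistable points
for $K$ and for $T$.

We use the following facts \cite{HeLo,Ro,Sj}. The space $M\red K$ is a compact
complex space, possibly singular or empty. There is a $G$-invariant holomorphic
map $\pi_K:M^0\to M\red K$, and each point of $M\red K$ has arbitrarily small
neighborhoods with Stein preimage. The invariant direct image of an equivariant
coherent sheaf is coherent. The same holds for
$\pi_T:U^0\to M\red T=\mu_T^{-1}(0)/T$. We put
$$
 E_K=\big(\pi_{K*}\calO(E)\big)^K,\qquad
 E_T^j=\big(\pi_{T*}\calO(\Lambda^j\otimes E)\big)^T .
$$
The Weyl group acts on $M\red T$ and on the sheaves $E_T^j$.

If $T$ acts freely on $\mu_T^{-1}(0)$, then $K$ acts freely on $\mu^{-1}(0)$. In
this case both reductions are manifolds, $E_K$ and $E_T=E_T^0$ are the usual
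reduced bundles, and $E_T^j=E_T\otimes\Lambda^j(\bigoplus_\alpha L_\alpha)$.

\subsection{The complex on the abelian reduction}\label{SS:complex}
Let $V\subset M$ be a $T$-invariant open set. Although $K$ need not preserve $V$,
its Lie algebra acts on $\Omega^{0,p}(V,E)$ by Lie derivatives, and this action
commutes with $\db$. Put
$$
 C^{j,p}(V)=\big(\Lambda^j\otimes\Omega^{0,p}(V,E)\big)^T .
$$
We view an element $\phi$ of this space as an alternating function of $j$
vectors in $\grk$ which vanishes when one of them lies in $\grt$. The
differential of relative Lie algebra cohomology is
\begin{multline}\label{E:CE}
 (d\phi)(\xi_0,\dots,\xi_j)=
 \sum_a(-1)^a\,\xi_a\cdot\phi(\dots,\widehat{\xi_a},\dots)\\
 +\sum_{a<b}(-1)^{a+b}
 \phi([\xi_a,\xi_b],\dots,\widehat{\xi_a},\dots,\widehat{\xi_b},\dots).
\end{multline}
Let $C^*(V)$ be the total complex, with differential $d+(-1)^j\db$. If $V$ is
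$N$-invariant, then $W$ acts on $C^*(V)$. The operator $d$ is local and preserves
holomorphic sections. It therefore defines a $W$-equivariant complex of sheaves
$$
 E_T^\bullet:\qquad E_T^0\to E_T^1\to\dots\to E_T^r
$$
on $M\red T$, whose differentials are $\CC$-linear.

Let $v\in\Lambda^r$ correspond to an invariant volume form on $K/T$ of total
volume one. Define the \emph{averaging map}
$I:C^{q+r}(U^c)\to\Omega^{0,q}(M^c,E)^K$ to be zero on $C^{j,p}$ for $j<r$, and
put
\begin{equation}\label{E:I}
 I(v\otimes s)=\int_K k\cdot\big(s|_{M^c}\big)\,dk .
\end{equation}

\begin{Thm}\label{T:main}
For every $c\ge0$ the averaging map is a quasi-isomorphism
\begin{equation}\label{E:qis}
 I:\ C^{*+r}(U^c)^{\sgn}\ \longrightarrow\ \Omega^{0,*}(M^c,E)^K .
\end{equation}
For $c=0$ it gives, in each degree $q$, an isomorphism
\begin{equation}\label{E:main}
 \HH^{q+r}(M\red T,E_T^\bullet)^{\sgn}\ \cong\ H^q(M\red K,E_K).
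\end{equation}
\end{Thm}

The maps \eqref{E:qis} commute with restriction from $c'$ to $c<c'$. By the five
lemma they also identify the relative cohomology of the pairs $(U^{c'},U^c)$ and
$(M^{c'},M^c)$. These relative groups are the contributions of the critical sets
of $|\mu_T|^2$ and $|\mu|^2$ to holomorphic Morse theory. Thus the correction
terms mentioned in the introduction are abelianized along with the reduced space.

\subsection{Morse-type inequalities}
Filtering $E_T^\bullet$ by the degree $j$, we obtain from \eqref{E:main} a
spectral sequence of finite-dimensional spaces
\begin{equation}\label{E:ss}
 E_1^{j,p}=H^p(M\red T,E_T^j)^{\sgn}\ \Longrightarrow\
 H^{j+p-r}(M\red K,E_K).
\end{equation}
In passing from one page to the next, the Poincar\'e polynomial decreases by
$1+t$ times the generating polynomial of the ranks of the differentials. This
proves the following.

\begin{Thm}\label{T:ineq}
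There is a polynomial $Q(t)$, all of whose coefficients are non-negative
integers, such that
\begin{multline}\label{E:ineq}
 \sum_{j,p}t^{j+p}\dim H^p(M\red T,E_T^j)^{\sgn}\\
 =t^r\sum_q t^q\dim H^q(M\red K,E_K)+(1+t)Q(t).
\end{multline}
\end{Thm}

When $M$ is a product of projective spaces and $E$ is a line bundle tensored with
a representation of $K$, the space $M\red T$ is toric. The groups
$H^p(M\red T,E^j_T)$ are then given by the usual combinatorial formulas for toric
varieties.

\subsection{The index formula}
We show that setting $t=-1$ in \eqref{E:ineq} gives
\begin{equation}\label{E:index}
 \chi(M\red K,E_K)=\frac1{|W|}\sum_j(-1)^j\chi(M\red T,E_T^j).
\end{equation}
This is \eqref{E:martin}, with no regularity assumption.

For a finite-dimensional representation $A$ of $N$, let $e(A)$ be the Euler
characteristic of the complex $(A\otimes\Omega^{0,*}(U^0,E))^N$. Its cohomology
is finite-dimensional by Section~\ref{SS:quot}, and $e$ is additive. Put
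$\lambda=\sum_j(-1)^j\Lambda^j$. By \eqref{E:ineq}, the left side of
\eqref{E:index} is $e(\lambda\otimes\sgn)$. The sum on the right side is
$e(\lambda\otimes\CC[W])$.

If $n\in N\setminus T$, then the fixed space of $\Ad(n)$ has dimension at least
$\dim T$ in $\grk$ and less than $\dim T$ in $\grt$. Hence $\Ad(n)$ fixes a
non-zero vector of $\grk/\grt$, and the character of $\lambda$ vanishes at $n$.
Comparing characters gives $\lambda\otimes\CC[W]=|W|\,\lambda\otimes\sgn$, which
proves \eqref{E:index}.

\subsection{Vanishing theorems}
By \eqref{E:ss}, the group $H^q(M\red K,E_K)$ vanishes whenever
$H^p(M\red T,E_T^j)=0$ for all $p,j$ with $p+j=q+r$. Since $j\le r$, this implies
part (a) below.

Recall that a line bundle $L$ on a projective variety is called \emph{$q$-ample}
if, for every coherent sheaf $\calG$, we have $H^p(\calG\otimes L^m)=0$ for $p>q$
and all large $m$.

\begin{Cor}
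{\rm(a)} If none of the sheaves $E_T^j$ has cohomology in degrees greater than
$q$, then neither has $E_K$.

{\rm(b)} Suppose that $M$ is projective, that $\mu$ comes from an equivariant
ample line bundle $A$, and that $T$ acts freely on $\mu_T^{-1}(0)$. Let $L$ be an
equivariant line bundle. If $L_T$ is $q$-ample on $M\red T$, then $L_K$ is
$q$-ample on $M\red K$.
\end{Cor}

\begin{proof}[Proof of {\rm(b)}]
Apply (a) to $A^{-a}\otimes L^m$. For each $a$ we obtain
$H^p(A_K^{-a}\otimes L_K^m)=0$ for $p>q$ and large $m$. The bundle $A_K$ is
ample, so every coherent sheaf on $M\red K$ is a quotient of a finite sum of
copies of some $A_K^{-a}$. Descending induction on $p$ completes the proof.
\end{proof}

\subsection{Singular varieties and modules of invariants}\label{SS:coh}
Let $M$ be projective, with $\mu$ given by an equivariant ample line bundle.
Every equivariant coherent algebraic sheaf $\calG$ on $M$ has a finite resolution
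by equivariant vector bundles. The functors $\calG\mapsto\calG_K$ and
$\calG\mapsto\calG_T^j$ are exact, and $I$ is natural in $E$. Applying
Theorem~\ref{T:main} to each term of the resolution, we see that \eqref{E:main}
and \eqref{E:ineq} hold for $\calG$. In particular they hold on singular
invariant subvarieties of $M$.

Here is the local form of this statement. Let $B$ be a finite-dimensional
representation of $G$, let $S=\Sym B^*$, and let $R$ be a finitely generated
graded $G$-equivariant $S$-module. Depth and local cohomology are taken with
respect to the ideals $\grm\subset S^G$ and $\grn\subset S^H$ of elements of
positive degree. The zero module has infinite depth.

\begin{Cor}\label{C:depth}
There is a spectral sequence of graded vector spaces
$$
 E_1^{j,p}=H^p_\grn\big((\Lambda^j\otimes R)^H\big)^{\sgn}
 \ \Longrightarrow\ H_\grm^{j+p-r}(R^G).
$$
Consequently
$$
 \depth R^G\ \ge\ \min_{0\le j\le r}
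 \big(\depth(\Lambda^j\otimes R)^H+j\big)-r .
$$
In particular, $R^G$ is Cohen--Macaulay provided that
$\depth(\Lambda^j\otimes R)^H\ge\dim R^G+r-j$ for all $j$.
\end{Cor}

\begin{proof}
Take $M=\PP(B)$ with the standard momentum map, and let $\calG$ be the sheaf
associated with $R$. The reductions and the invariant direct images are the
analytifications of those of geometric invariant theory \cite{Ki,Ne}, so they
have the same cohomology.

Fix a degree $m$, and replace $R$ by a finite graded equivariant free resolution.
The map from $R_m$ to sections of $\calG(m)$ gives a commutative square
$$
\begin{array}{ccc}
 \big((\Lambda^\bullet\otimes R_m)^T\big)^{\sgn}[r]&\longrightarrow&
 C^{*+r}(U^0;\calG(m))^{\sgn}\\
 \downarrow&&\downarrow\\
 R_m^K&\longrightarrow&\Omega^{0,*}(M^0,\calG(m))^K ,
\end{array}
$$
in which the vertical maps are given by averaging. The right one is a
quasi-isomorphism by Theorem~\ref{T:main}. So is the left one, by the same theorem
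for a point. Hence the two rows have quasi-isomorphic cones.

By the \v Cech description of local cohomology, the cone of the bottom row,
shifted by one, computes $H^*_\grm(R^G)_m$. Filter the shifted cone of the top row
by $j$. By the same description, its $j$-th graded piece computes
$H^*_\grn((\Lambda^j\otimes R)^H)_m^{\sgn}$. This gives the spectral sequence, and
the other assertions follow from it.
\end{proof}

When $R$ is free, the depths on the right are governed by Stanley's work on tori
\cite{St}, and one is in the setting of \cite{V1,V2}.
Corollary~\ref{C:depth} requires neither freeness of $R$ nor the existence of
stable points.

\subsection{An example}\label{SS:example}
Let $K=SU(2)$ act diagonally on $M=(\PP^1)^3$, with three factors of equal area,
and let $E=\calO(m,m,m)$ with $m>0$ even. Then $r=2$, the space $M\red K$ is a
point, and $M\red T$ is a toric surface. By \eqref{E:main}, the anti-invariant
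hypercohomology is one-dimensional and lies in degree two.

On the other hand, $E_1^{0,0}$ contains the anti-invariant part of the zero
weight space of $(\Sym^m\CC^2)^{\otimes3}$, whose dimension grows quadratically in
$m$. So $Q\ne0$ for large $m$, and the differential \eqref{E:CE} cannot be omitted
from Theorem~\ref{T:main}.

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Cohomology has complex coefficients unless a sheaf is indicated, and $H^*_!$
denotes cohomology with compact supports. The manifold $M$ may be disconnected.

\subsection{The two stratifications}\label{SS:strata}
Let $\beta\in\grt$. Its centralizer $K_\beta$ is connected and contains $T$. The
Weyl group $W_\beta$ of $K_\beta$ is the stabilizer of $\beta$ in $W$. Let
$Z_\beta$ be the union of those components of the zero set of the vector field
$\beta_M$ on which $\langle\mu,\beta\rangle=|\beta|^2$. This is a compact K\"ahler
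manifold, and $\mu-\beta$ is a momentum map for the action of $K_\beta$ on it. Let
$Z_\beta^K$ and $Z_\beta^T$ be the corresponding sets of semistable points for
$K_\beta$ and for $T$.

Let $Y_\beta$ be the set of points $y$ whose trajectory under the downward
gradient flow of $\langle\mu,\beta\rangle$ converges to a point
$p_\beta(y)\in Z_\beta$. This trajectory lies in $Hy$. The map $p_\beta$ commutes
with $K_\beta$. Put
$$
 Y_\beta^K=p_\beta^{-1}(Z_\beta^K),\qquad
 Y_\beta^T=p_\beta^{-1}(Z_\beta^T),\qquad
 S_\beta=K\cdot Y_\beta^K .
$$
We use the following results of Kirwan \cite[\S\S4--7]{Ki}; see especially
Theorems~6.18 and~7.4 there.
\begin{enumerate}
\item[(S1)] The set $Y_\beta$ is invariant under a parabolic subgroup $P_\beta$
with $G=KP_\beta$.
\item[(S2)] The set $S_\beta$ depends only on the orbit $W\beta$. Only finitely
many orbits give non-empty sets, and these sets partition $M$. The natural map
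$K\times_{K_\beta}Y_\beta^K\to S_\beta$ is bijective.
\item[(S3)] The set $S_\beta$ is locally closed. Its closure is contained in the
union of $S_\beta$ and the $S_\gamma$ with $|\gamma|>|\beta|$.
\end{enumerate}
Applied to $T$, these results say that the non-empty sets $Y_\beta^T$ form a
finite partition of $M$ with the closure property (S3). For $n\in N$ we have
$nY_\beta^T=Y^T_{\Ad(n)\beta}$.

On $Y_\beta$ we have $\langle\mu,\beta\rangle\ge|\beta|^2$. By (S1) it follows
that
\begin{equation}\label{E:lower}
 |\mu|\ge|\beta|\quad\text{on}\quad G\cdot Y_\beta=K\cdot Y_\beta .
\end{equation}
By the definition of $Y_\beta^K$, the $G$-orbit closure of any of its points meets
$\mu^{-1}(\beta)$. Hence $\inf_G|\mu(gx)|=|\beta|$ for $x\in S_\beta$, and
similarly for $T$. Therefore
$$
 M^c=\bigcup_{|\beta|\le c}S_\beta,\qquad
 U^c=\bigcup_{|\beta|\le c}Y_\beta^T ,
$$
and these sets are open by (S3). If $x\in M^c\cap Y_\beta^T$, then
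\eqref{E:lower} gives $|\beta|\le c$. Thus $M^c\subset U^c$.

For $x\in M$ define
$$
 F^c(x)=\{kT\in K/T:\ k^{-1}x\in U^c\}.
$$
This is a $W$-invariant open subset of $K/T$.

\begin{Prop}\label{P:tori}
If $x\in M^c$, then $F^c(x)=K/T$. If $x\notin M^c$, then $H_!^*(F^c(x))^W=0$.
\end{Prop}

\begin{proof}
The first assertion holds because $M^c$ is $K$-invariant and contained in $U^c$.
We prove the second for all compact K\"ahler Hamiltonian $K$-manifolds at once, by
induction on the rank of $K$. In rank zero $M^c=M$, and there is nothing to prove.

\smallskip
\emph{Step 1. The centralizers.} Let $\beta\neq0$ and $z\in Z_\beta$, and put
$$
 F_\beta(z)=\{lT\in K_\beta/T:\ l^{-1}z\in Z_\beta^T\}.
$$
We claim that
\begin{equation}\label{E:levi}
 H_!^*(F_\beta(z))^{W_\beta}=
 \begin{cases}
 \CC\ \text{in degree }0,& z\in Z_\beta^K,\\
 0,& z\notin Z_\beta^K.
 \end{cases}
\end{equation}

Let $Z$ be the component of $Z_\beta$ which contains $z$. It is preserved by
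$K_\beta$. The closure $T_\beta$ of $\exp(\RR\beta)$ is a central torus in
$K_\beta$ of positive dimension, and it acts trivially on $Z$. So the projection
of $\mu-\beta$ to the Lie algebra of $T_\beta$ is constant on $Z$.

If this constant is non-zero, then $Z$ has no semistable points for $T$ or for
$K_\beta$. In that case $F_\beta(z)$ is empty and \eqref{E:levi} holds.

If the constant is zero, then $\mu-\beta$ is a momentum map for
$K_\beta/T_\beta$. Passing to this quotient changes neither the semistable sets,
nor the flag manifold, nor the Weyl group. The quotient has smaller rank than $K$,
so we may apply the proposition to it with $c=0$. Since
$H^*(K_\beta/T)^{W_\beta}=H^0(K_\beta/T)$, we obtain \eqref{E:levi}.

\smallskip
\emph{Step 2. A single stratum.} For $\beta\ne0$ consider the locally closed set
$$
 D_\beta(x)=\{kT\in K/T:\ k^{-1}x\in Y_\beta^T\}
$$
and the projection $\rho:D_\beta(x)\to K/K_\beta$. The group $W_\beta$ acts along
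the fibers of $\rho$.

Fix $k\in K$ and put $y=k^{-1}x$. If $y\notin Y_\beta$, then the fiber over
$kK_\beta$ is empty. If $y\in Y_\beta$, then a point $klT$ with $l\in K_\beta$
lies in the fiber exactly when $l^{-1}p_\beta(y)\in Z_\beta^T$. So the fiber is
$W_\beta$-equivariantly homeomorphic to $F_\beta(p_\beta(y))$.

The stalks of $R^i\rho_!\CC$ are the groups $H^i_!$ of the fibers. By
\eqref{E:levi}, the sheaf $(R^i\rho_!\CC)^{W_\beta}$ vanishes for $i>0$. For $i=0$
its stalk at $kK_\beta$ is $\CC$ if $k^{-1}x\in Y_\beta^K$, and is zero otherwise.
By (S2) there is exactly one such coset if $x\in S_\beta$, and none if
$x\notin S_\beta$. The Leray spectral sequence now gives
\begin{equation}\label{E:stratum}
 H_!^*(D_\beta(x))^{W_\beta}=
 \begin{cases}
 \CC\ \text{in degree }0,& x\in S_\beta,\\
 0,& x\notin S_\beta.
 \end{cases}
\end{equation}

\smallskip
\emph{Step 3. All the strata.} Let $x\notin M^c$. Then $x\in S_\gamma$ for some
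$\gamma$ with $|\gamma|>c\ge0$. The compact set $D=(K/T)\setminus F^0(x)$ is the
union of the finitely many non-empty $D_\beta(x)$ with $\beta\ne0$. Filter it by
the $W$-invariant closed subsets $\bigcup_{|\beta|\ge a}D_\beta(x)$.

By the closure property of the strata $Y_\beta^T$, each successive difference is
the topological disjoint union of the sets $D_\beta(x)$ with a given value of
$|\beta|$. The group $W$ permutes these sets. So the $W$-invariant part of $H^*_!$
of a difference is the sum of the groups \eqref{E:stratum}, with one summand for
each orbit $W\beta$ of that norm.

Only the orbit $W\gamma$ contributes. The long exact sequences of the filtration
therefore show that $H^*(D)^W$ is one-dimensional and lies in degree zero. In
particular $D$ is not empty. The restriction map
$$
 H^*(K/T)^W\longrightarrow H^*(D)^W
$$
sends $1$ to $1$, so it is an isomorphism. Hence $H^*_!(F^0(x))^W=0$.

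Finally, $F^c(x)\setminus F^0(x)$ is the union of the $D_\beta(x)$ with
$0<|\beta|\le c$. None of these $\beta$ lies in $W\gamma$. The same filtration
argument shows that this difference has no invariant cohomology with compact
supports. So $H_!^*(F^c(x))^W=0$.
\end{proof}

\subsection{The incidence space}
Fix $c\ge0$. Let $\pi:M\times K/T\to M$ be the projection, and put
$$
 X=\{(x,kT):\ k^{-1}x\in U^c\},\qquad X'=M^c\times K/T .
$$
These sets are open, and $X'\subset X$. Both are preserved by the action of $W$ on
the second factor and by the diagonal action of $K$. These two actions commute.
The fiber of $X$ over $x$ is $F^c(x)$.

\begin{Prop}\label{P:sheaf}
For every sheaf $\calS$ of complex vector spaces on $M$, the restriction map
$$
 H^*(X,\pi^{-1}\calS)^{\sgn}\longrightarrow H^*(X',\pi^{-1}\calS)^{\sgn}
$$
is an isomorphism.
\end{Prop}

\begin{proof}
For a $W$-invariant open set $O\subset M\times K/T$, let $\CC_O$ be the constant
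sheaf on $O$ extended by zero. An orientation of $K/T$ identifies $\pi^!\calS$
with $\pi^{-1}\calS[r]$, and $W$ changes this identification by $\sgn$. Verdier
duality \cite[Chapter~III]{KS} gives
$$
 H^i(O,\pi^{-1}\calS)=\Ext^i(\CC_O,\pi^{-1}\calS)
 \cong\Ext^{i-r}(R\pi_!\CC_O,\calS).
$$
Taking isotypic components, we obtain
$$
 H^i(O,\pi^{-1}\calS)^{\sgn}\cong
 \Ext^{i-r}\big((R\pi_!\CC_O)^W,\calS\big),
$$
compatibly with inclusions of open sets. It is therefore enough to show that
$$
 (R\pi_!\CC_{X'})^W\longrightarrow(R\pi_!\CC_X)^W
$$
is a quasi-isomorphism, which can be checked on stalks.

At $x\in M^c$ the map is the identity of $H^*(K/T)^W$. At $x\notin M^c$ it is the
map $0\to H_!^*(F^c(x))^W$. The target is zero by Proposition~\ref{P:tori}.
\end{proof}

\subsection{Differential forms}
For an open set $O\subset M\times K/T$, let $A^{j,p}(O)$ be the space of smooth
sections over $O$ of the bundle
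$$
 \Lambda^jT^*(K/T)\otimes\Lambda^{0,p}T^*M\otimes E .
$$
Give the total complex $A^*(O)$ the differential $d_{K/T}+(-1)^j\db_M$. By the
Poincar\'e lemma with parameters and the Dolbeault lemma, these complexes form a
fine resolution of $\pi^{-1}\calO(E)$. Consider the chain maps
\begin{equation}\label{E:two}
 A^{*+r}(X)^{\sgn}\longrightarrow A^{*+r}(X')^{\sgn}
 \longrightarrow\Omega^{0,*}(M^c,E).
\end{equation}
The first is restriction. It is a quasi-isomorphism by
Proposition~\ref{P:sheaf} with $\calS=\calO(E)$. The second is integration over
the compact fiber $K/T$. It is a quasi-isomorphism by the K\"unneth formula,
because $H^*(K/T)^{\sgn}=H^r(K/T)$.

Both maps commute with $K$. On each complex in \eqref{E:two}, averaging over $K$
is a projection onto the subcomplex of invariants, and the maps commute with these
projections. A direct summand of a quasi-isomorphism is a quasi-isomorphism. Hence
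\begin{equation}\label{E:inv}
 \big(A^{*+r}(X)^K\big)^{\sgn}\longrightarrow\Omega^{0,*}(M^c,E)^K
\end{equation}
is a quasi-isomorphism.

It remains to recognize the left side. We have $X\cong K\times_TU^c$. So
evaluation along $U^c\times\{eT\}$ identifies $A^{j,p}(X)^K$ with $C^{j,p}(U^c)$.
Explicitly, let $\Phi$ be the invariant form corresponding to $\phi$, pulled back
to $M\times K$. Its value at $k\in K$ on left-invariant vector fields
$\xi_1,\dots,\xi_j$ is the form
$$
 k\cdot\phi(\xi_1,\dots,\xi_j)\in\Omega^{0,p}(kU^c,E).
$$
The usual formula for the exterior derivative on left-invariant fields shows that
$d_{K/T}$ corresponds to \eqref{E:CE}. The operator $\db_M$ corresponds to $\db$.
Right translation by $n\in N$ corresponds to the natural action of $n$ on
$C^{j,p}(U^c)$. Integration over $K/T$ corresponds to \eqref{E:I}. Thus
\eqref{E:inv} is the map \eqref{E:qis}, which proves the first assertion of the
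theorem.

\subsection{Passage to the reduced spaces}\label{SS:quot}
Now let $c=0$. The sheaves
$$
 V\longmapsto\Omega^{0,p}(\pi_K^{-1}V,E)^K
$$
on $M\red K$ are fine, since a smooth partition of unity on the complex space
$M\red K$ pulls back to an invariant one on $M^0$. If $\pi_K^{-1}V$ is Stein, then
its Dolbeault complex with values in $E$ is exact in positive degrees. By
averaging, so is the invariant subcomplex. Hence these sheaves form a fine
resolution of $E_K$, and $\Omega^{0,*}(M^0,E)^K$ computes $H^*(M\red K,E_K)$.

The same argument applies to $T$ and to any $T$-equivariant holomorphic bundle. In
particular, for each $j$ the sheaves $V\mapsto C^{j,p}(\pi_T^{-1}V)$ form a fine
resolution of the coherent sheaf $E_T^j$. These resolutions are compatible with
$d$ and with $W$. So $C^*(U^0)$ computes $\HH^*(M\red T,E_T^\bullet)$ as a
representation of $W$. Together with \eqref{E:qis}, this gives \eqref{E:main} and
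completes the proof of Theorem~\ref{T:main}. \qed

\end{document}
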